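\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pp}{\mathcal{P}^{+}}
\newcommand{\Pm}{\mathcal{P}^{-}}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[A barrier proof of non-transversal intersection]{A barrier proof of non-transversal intersection for the fully nonlinear obstacle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Indrei's theorem that the free boundary in the fully nonlinear no-sign obstacle problem meets a flat fixed boundary tangentially, with a modulus independent of the solution. The proof rests on $C^{1,\alpha}$ estimates, the maximum principle, and one quadratic barrier. No estimate for second derivatives is used, and the operator need not be convex or differentiable.
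\end{abstract}

\maketitle

\section{Introduction}

This note concerns the contact between the free and the fixed boundary in the problem
\begin{equation}\label{eq}
\begin{cases}
F(D^2u)=\chi_\Omega & \text{a.e. in } B_1^+,\\
u=0 & \text{on } B_1'.
\end{cases}
\end{equation}
Here $n\ge2$, $B_r^+=B_r\cap\{x_n>0\}$, $B_r'=B_r\cap\{x_n=0\}$, the operator $F$ is uniformly elliptic, and $u\in W^{2,n}(B_1^+)$. The set $\Omega\subset B_1^+$ is open, depends on $u$, and contains every point of $B_1^+$ where $\nabla u\ne0$. As in \cite{I19a}, $P_1^+(0,M,\Omega)$ stands for the solutions with $|u|\le M$, and $\Gamma(u)=\partial\Omega\cap B_1^+$ for the free boundary.

The main example is the no-sign obstacle problem, in which
$$\Omega=\{u\neq0\}\cup\{\nabla u\neq0\}.$$
For the Laplacian, tangential contact is due to Apushkinskaya, Shahgholian and Uraltseva \cite{AU95,SU03}. For nonlinear operators it was obtained under additional density and growth hypotheses by Matevosyan and Markowich \cite{MM04}, in the plane by Indrei and Minne \cite{IM16}, and in every dimension, for convex $F\in C^1$, by Indrei \cite[Theorem 1.1]{I19a}. The purpose here is to give a simpler proof of Indrei's theorem, in the following form.

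\begin{thm}[Non-transversal intersection, \S\ref{proofs}]\label{tt}
Let $F$ satisfy the conditions of \S\ref{pre}. There are $r_0>0$ and a modulus of continuity $\omega$, depending only on $n$, $M$ and the ellipticity constants, with the following property. If $u\in P_1^+(0,M,\Omega)$ and $0\in\overline{\Gamma(u)}$, then
$$x_n\le\omega(|x'|)\,|x'|\qquad\text{for every } x\in\Gamma(u)\cap B_{r_0}^+ .$$
\end{thm}

The description of blow-ups in \cite[Theorem 1.3]{I19a} comes out as a by-product. It is not used in the proof of Theorem \ref{tt}.

\begin{thm}[Uniqueness of blow-ups, \S\ref{proofs}]\label{ub}
Let $u\in P_1^+(0,M,\Omega)$, $\nabla u(0)=0$ and $0\in\overline{\{u\ne0\}}$. Then there are $p\in\R^{n-1}$ and $b\in\R$ such that
$$\lim_{r\to0^+}\frac{u(rx)}{r^2}=(p\cdot x')\,x_n+bx_n^2 .$$
\end{thm}

Neither theorem requires $F$ to be convex or differentiable, which appears to be new. Both include the superconductivity problem $\Omega=\{\nabla u\ne0\}$, studied in \cite{Mat05} for the Laplacian and in \cite{I19b,I23} for convex $C^1$ operators. A related result for the Alt--Phillips problem is in \cite{WY25}. The $C^1$ regularity of the free boundary, also treated in \cite{I19a}, is not discussed here.

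The proof in \cite{I19a} has four ingredients. The first is the boundary $C^{1,1}$ estimate of \cite{IM16}, which depends on BMO bounds for $D^2u$. The second is an alternative for blow-ups, in which a polynomial limit is identified by boundary $C^{2,\alpha}$ estimates. The third is an improvement of monotonicity, which transfers information from that polynomial to the solution. The fourth combines a sliding ball, a lemma on the measure of the coincidence set, and the Evans--Krylov theorem to exclude free boundary points.

The idea of the present proof is as follows. For a tangential direction $e$, the function $(\partial_eu)^+$ is a subsolution across the free boundary. Comparison with $|x'|^2-\beta x_n^2$ then gives $|\nabla'u|\le Cx_n$ and quadratic growth at the origin, so that blow-up limits $u_0$ exist without a $C^{1,1}$ estimate. The same barrier shows that $(\partial_eu_0)^+$ is asymptotic at infinity to $a(e)x_n$, where $a(e)=\sup\,(\partial_eu_0)^+/x_n$. The numbers $a(e)$ and $a(-e)$ cannot both be positive. Thus $u_0$ is exactly monotone, and no improvement of monotonicity is needed. The strong maximum principle and a short viscosity lemma then show that $u_0$ has no critical point in the open half-space, which gives the theorem.

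Several ideas are borrowed. The plan of showing that tangential derivatives of global solutions have a sign is that of \cite{SU03}, where it is carried out with a monotonicity formula. The use of the extremal value of $\partial_eu/x_n$, and the translation of a ball of the coincidence set along a direction of monotonicity, come from \cite{IM16,I19a}. That tangential derivatives control the second order behavior at a flat boundary, without convexity, goes back to Krylov; see \cite{SS14}. The non-degeneracy argument is Caffarelli's, in the version of \cite[Lemma 3.1]{FS14}. Lemma \ref{pl} is a statement of Phragm\'en--Lindel\"of type, compare \cite{Gil52,ASS12}. The perturbation of a test function in Lemma \ref{rem} is a familiar device for equations that degenerate at critical points, compare \cite{BG95,CS02,IS13}.

\section{Preliminaries}\label{pre}

Only two conditions are imposed on $F$:
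\begin{itemize}
\item $F(0)=0$;
\item $\Pm(X-Y)\le F(X)-F(Y)\le\Pp(X-Y)$ for all symmetric matrices $X,Y$.
\end{itemize}
Here $\Pp(X)=\lambda_1\operatorname{tr}X^+-\lambda_0\operatorname{tr}X^-$ and $\Pm(X)=-\Pp(-X)$, with $0<\lambda_0\le\lambda_1$. A constant is \emph{universal} if it depends only on $n,\lambda_0,\lambda_1,M$. Points are written $x=(x',x_n)$, the gradient in $x'$ is $\nabla'$, and a \emph{tangential direction} is a unit vector orthogonal to $e_n$. Differential inequalities are meant in the viscosity sense, and a \emph{subsolution} is a continuous function $w$ with $\Pp(D^2w)\ge0$.

The following standard facts are used. None of them concerns free boundaries or requires convexity.

\begin{enumerate}
\item[(F1)] If $u\in W^{2,n}(B_1^+)$ vanishes on $B_1'$ and $|F(D^2u)|\le1$ a.e., then $u\in C^1(B_1^+)$ and
$$\|u\|_{C^{1,\alpha}(\overline{B_{1/2}^+})}\le C\big(\|u\|_{L^\infty(B_1^+)}+1\big),$$
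where $\alpha\in(0,1)$ and $C$ depend only on $n,\lambda_0,\lambda_1$. See \cite[\S3]{Win09}, and also \cite[Theorems 1.1 and 1.4]{SS14}.

\item[(F2)] If $u\in W^{2,n}_{loc}$ and $F(D^2u)$ is bounded above or below by a constant a.e., then the same bound holds in the viscosity sense \cite[\S2]{CCKS96}. Viscosity inequalities are preserved under locally uniform convergence of the functions and the operators \cite[Proposition 2.9]{CC95}.

\item[(F3)] If $u\in C^1$ solves $F(D^2u)=1$ in an open set, then every directional derivative $\partial_eu$ is a subsolution there. This is \cite[Proposition 5.5]{CC95} for difference quotients, followed by a passage to the limit. (The normalization in \cite{CC95} changes the ellipticity constants by dimensional factors, which affects only the value of $\beta$ below.)

\item[(F4)] A subsolution which attains its maximum in a connected open set is constant \cite[Proposition 4.9]{CC95}. If a subsolution $w\in C^1(\overline{B_s^+})$ is negative in $B_s^+$ and $w(0)=0$, then $\partial_nw(0)<0$ (Hopf's lemma, see \cite{BD99}).
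\end{enumerate}

By (F1) and (F2), each $u\in P_1^+(0,M,\Omega)$ is a $C^1$ solution in $B_1^+$ of
\begin{equation}\label{visc}
0\le F(D^2u)\le1,\qquad F(D^2u)=1\ \text{ in }\{\nabla u\ne0\}.
\end{equation}
Only (F1) and \eqref{visc} enter the lemmas below, so the proofs apply equally to $L^n$-viscosity solutions of \eqref{eq}. For any $C^1$ solution of \eqref{visc} and any direction $e$,
\begin{equation}\label{sub}
u\text{ and }(\partial_eu)^+\text{ are subsolutions},\qquad \Pp\big(D^2(-u)\big)\ge-1 .
\end{equation}
The assertions about $\pm u$ follow from $\Pm\le F\le\Pp$. For $(\partial_eu)^+$, apply (F3) near points where $\partial_eu>0$. At any other point, a test function touching $(\partial_eu)^+$ from above has a local minimum, so its Hessian is non-negative.

\section{Non-transversal intersection and blow-ups}

\subsection{Technical tools}

Set $\beta=(n\lambda_1+1)/\lambda_0$ and $\psi(x)=|x'|^2-\beta x_n^2$, so that
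$$\Pp(D^2\psi)=2(n-1)\lambda_1-2\beta\lambda_0<-1 .$$
The first lemma records the comparison with $\psi$.

\begin{lem}\label{bar}
Let $Z=\{|x'|<\rho,\ 0<x_n<r\}$ and $A>0$. Suppose that $w\in C(\overline Z)$ vanishes on $\{x_n=0\}$, that $\Pp(D^2w)\ge-A$ in $Z$, and that $\osc_Zw<A\rho^2$. Then for $0<t\le r$,
$$\frac{w(0,t)}{t}\le\frac1r\max_{|x'|\le\rho}\big(w(x',r)-A|x'|^2\big)+\beta Ar .$$
\end{lem}

\begin{proof}
Call the right-hand side $\kappa$, and let $\phi=w-A\psi-\kappa x_n$. The maximum of $\phi$ over $\overline Z$ is not attained in $Z$, because $\Pp(AD^2\psi)<-A$. It is not attained where $|x'|=\rho$, because there $\phi(x',x_n)<\phi(0,x_n)$ by the oscillation bound. On $\{x_n=0\}$ and $\{x_n=r\}$ one has $\phi\le0$, by the choice of $\kappa$. Hence $\phi\le0$ in $\overline Z$, and $w(0,t)\le\kappa t-A\beta t^2\le\kappa t$.
\end{proof}

The next lemma provides the compactness and the non-degeneracy of rescalings.

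\begin{lem}\label{gr}
Let $u\in P_1^+(0,M,\Omega)$, $\nabla u(0)=0$ and $0\in\overline{\{u\ne0\}}$. There are universal $C,c>0$ such that
$$|\nabla'u(x)|\le Cx_n,\qquad |u(x)|\le C|x|^2,\qquad \sup_{B_r^+}u\ge cr^2$$
for $x\in B_{1/8}^+$ and $0<r\le1/8$.
\end{lem}

\begin{proof}
By (F1), $|u|$ and $|\nabla u|$ are bounded in $B_{1/2}^+$ by a universal $K\ge1$. Take $\rho=1/8$ and $A=200K$, so that $A\rho^2>2K$. Let $e$ be a tangential direction and $|y'|\le1/8$. In view of \eqref{sub}, Lemma \ref{bar} applies with $r=1/8$ to $w(x)=(\partial_eu)^+(x'+y',x_n)$. It gives $\partial_eu(y',t)\le Lt$, where $L=8K+\beta A/8$. Thus $|\nabla'u|\le Lx_n$ when $|x'|,x_n\le1/8$. Consequently, for $|x'|,r\le1/8$,
\begin{equation}\label{lip}
|u(x',r)-u(0,r)|\le Lr|x'|\le A|x'|^2+\frac{L^2r^2}{4A}.
\end{equation}
Now apply Lemma \ref{bar} to $w=\pm u$ with any $r\in(0,1/8]$, use \eqref{lip}, and let $t\to0$:
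$$0=\pm\partial_nu(0)\le\pm\frac{u(0,r)}{r}+\Big(\frac{L^2}{4A}+\beta A\Big)r .$$
Hence $|u(0,r)|\le Cr^2$, and \eqref{lip} gives $|u(x)|\le C|x|^2$.

For the lower bound, let $0<s<r$ and $c=1/(4n\lambda_1)$. The subsolution $u$ takes a positive value in $B_s^+$; otherwise (F4) would give either $u\equiv0$ in $B_s^+$ or $\partial_nu(0)<0$. Since $u=0$ on $B_1'$, the mean value theorem on a vertical segment yields $y\in B_s^+$ with $u(y)>0$ and $\partial_nu(y)>0$. Let $z$ maximize $u(x)-c|x-y|^2$ over $\overline{B_r^+}$. The maximum is positive, so $z_n>0$. If $|z|<r$, then $\nabla u(z)=2c(z-y)$, and this vector is not zero because $\nabla u(y)\ne0$. Then \eqref{visc} gives $1\le F(2cI)\le1/2$, which is false. So $|z|=r$ and $u(z)\ge c(r-s)^2$. Let $s\to0$.
\end{proof}

The barrier also shows that if a subsolution nearly attains its largest slope at one point, then it is nearly linear on much larger scales.

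\begin{lem}\label{pl}
Let $w_k$ be subsolutions in $B_{R_k}^+$, $R_k\to\infty$, which converge locally uniformly in $\overline{\R^n_+}$ to $w$. Suppose that $0\le w_k\le a_kx_n$ with $a_k\to a<\infty$, and that $w_k(y^k)/y_n^k\to a$ for some points $y^k\in\R^n_+$ with $y^k\to0$. Then $w=ax_n$.
\end{lem}

\begin{proof}
The function $w-ax_n$ is a non-positive subsolution. If it is not identically zero, then it is negative in $\R^n_+$ by (F4). In that case there is $A>0$ such that $w(x',1)\le a-(\beta+1)A$ whenever $|x'|^2\le\beta+1$. Since $w(x',1)\le a$ everywhere, it follows that
$$w(x',1)-A|x'|^2\le a-(\beta+1)A\qquad\text{for all }x'\in\R^{n-1}.$$
Fix $\rho$ with $A\rho^2>a$. For large $k$, apply Lemma \ref{bar} to $w_k(x'+(y^k)',x_n)$ with $r=1$ and $t=y^k_n$. In the limit this gives $a\le a-(\beta+1)A+\beta A$, a contradiction.
\end{proof}

The last tool says that the equation extends across a nowhere dense critical set.

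\begin{lem}\label{rem}
Let $u$ be a $C^1$ solution of \eqref{visc} in an open set $U$. If $\{\nabla u=0\}$ has empty interior, then $F(D^2u)=1$ in $U$.
\end{lem}

\begin{proof}
Otherwise there is a quadratic polynomial $P$ with $F(D^2P)<1$ such that $u-P$ has a local maximum at some $y\in U$. After adding a suitable small multiple of $|x-y|^2$ to $P$, the maximum is strict and $D^2P$ is invertible. For every small $h\in\R^n$, the function $u-P(\cdot-h)$ then has a local maximum at a point $y^h$ near $y$, with $y^0=y$. Since $F(D^2P)<1$, \eqref{visc} forces
$$\nabla P(y^h-h)=\nabla u(y^h)=0 .$$
But $\nabla P$ has only one zero, so $y^h=y+h$. Hence $\nabla u$ vanishes in a neighborhood of $y$, contrary to the hypothesis.
\end{proof}

\subsection{Theorems \ref{tt} and \ref{ub}}\label{proofs}

Let $u_j$ be functions as in Lemma \ref{gr}, for operators $F_j$ with the same ellipticity constants. Let $r_j\to0^+$ and set $\tilde u_j(x)=u_j(r_jx)/r_j^2$. If $2Rr_j\le1/8$, then $\tilde u_j(2Rx)/(2R)^2$ is universally bounded in $B_1^+$ by Lemma \ref{gr}, so (F1) gives
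$$[\nabla\tilde u_j]_{C^\alpha(B_R^+)}\le CR^{1-\alpha}.$$
Therefore, along a subsequence, $\tilde u_j\to u_0$ in $C^1_{loc}(\overline{\R^n_+})$ and $F_j\to F$ locally uniformly. Any such $u_0$ will be called a \emph{blow-up limit}.

A compact subset of $\{\nabla u_0\ne0\}$ lies in $\{\nabla\tilde u_j\ne0\}$ for large $j$. So, by (F2), $u_0$ satisfies \eqref{visc} in $\R^n_+$. Moreover $u_0=0$ on $\{x_n=0\}$, $\nabla u_0(0)=0$, and for all $R>0$
\begin{equation}\label{glob}
|\nabla'u_0|\le Cx_n,\qquad [\nabla u_0]_{C^\alpha(B_R^+)}\le CR^{1-\alpha},\qquad \sup_{B_R^+}u_0\ge cR^2 .
\end{equation}

\begin{prop}\label{key}
A blow-up limit $u_0$ has no critical point in $\R^n_+$.
\end{prop}

\begin{proof}
Suppose first that $u_0=g(x_n)$. A subsolution depending on one variable is convex, and $g(0)=g'(0)=0$. If $g'(t)=0$ for some $t>0$, then $g=0$ on $[0,t]$, contradicting the lower bound in \eqref{glob}. Assume from now on that $\nabla'u_0\not\equiv0$.

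\smallskip
\emph{Step 1: monotonicity.} By \eqref{glob} there are $R_k\to\infty$ such that $u_0(R_kx)/R_k^2$ converges in $C^1_{loc}(\overline{\R^n_+})$ to a function $u_\infty$, and $\nabla u_\infty(0)=0$. For a tangential direction $e$, let
$$a(e)=\sup_{\R^n_+}\frac{(\partial_eu_0)^+}{x_n}<\infty .$$
Choose a maximizing sequence $x^k$, with repetitions if necessary, such that $x^k/R_k\to0$. Lemma \ref{pl}, applied to the subsolutions $w_k(x)=(\partial_eu_0)^+(R_kx)/R_k$ and the points $y^k=x^k/R_k$, gives
$$(\partial_eu_\infty)^+=a(e)\,x_n\qquad\text{for every tangential direction } e.$$
Fix $e$ with $a(e)>0$. Then $\partial_eu_\infty=a(e)x_n>0$ in $\R^n_+$, and the identity for $-e$ shows that $a(-e)=0$. In other words, $\partial_eu_0\ge0$ in $\R^n_+$.

\smallskip
\emph{Step 2: the critical set has empty interior.} Suppose that $u_0$ equals a constant $m$ in an open ball $B\subset\R^n_+$ with center $z$. By Step 1, $u_0\le m$ in the connected open set $T=\{x-te:x\in B,\ t\ge0\}$. Since $u_0$ is a subsolution, (F4) gives $u_0\equiv m$ in $T$. Thus $\nabla u_0(z-R_ke)=0$ for all $k$, and in the limit $\nabla u_\infty(-e)=0$. On the other hand, $u_\infty(x)-u_\infty(x-e)=a(e)x_n$, so
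$$0<a(e)=\partial_nu_\infty(0)-\partial_nu_\infty(-e)=0,$$
a contradiction.

\smallskip
\emph{Step 3: conclusion.} By Lemma \ref{rem}, $F(D^2u_0)=1$ in all of $\R^n_+$. By (F3) and Step 1, $-\partial_eu_0$ is then a non-positive subsolution, and it is not identically zero. Hence $\partial_eu_0>0$ in $\R^n_+$ by (F4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{tt}]
Since $\Omega$ is open and contains $\{\nabla u\ne0\}$, the gradient of $u$ vanishes on $\Gamma(u)$. Also, $u$ cannot vanish on an open subset of $\Omega$, because $F(0)=0$. So if $0\in\overline{\Gamma(u)}$, then $\nabla u(0)=0$ and $0\in\overline{\{u\ne0\}}$, as required in Lemma \ref{gr}.

We claim that for each $\epsilon>0$ there is $\delta(\epsilon)>0$, depending only on $\epsilon,n,\lambda_0,\lambda_1,M$, such that for all such $u$
$$\Gamma(u)\cap B^+_{\delta(\epsilon)}\subset\{x_n\le\epsilon|x'|\}.$$
If not, there are such solutions $u_j$ and points $x^j\in\Gamma(u_j)$ with $x^j_n>\epsilon|(x^j)'|$ and $r_j=|x^j|\to0$. Along a subsequence, $u_j(r_jx)/r_j^2$ converges to a blow-up limit $u_0$, and $x^j/r_j$ converges to a unit vector $z$ with $z_n\ge\epsilon|z'|$. Then $z_n>0$ and $\nabla u_0(z)=0$, contradicting Proposition \ref{key}.

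Take $r_0=\delta(1)$, so that $0<x_n\le|x'|$ on $\Gamma(u)\cap B_{r_0}^+$. Let $\omega_0(s)$ be the supremum of $x_n/|x'|$ over all such $u$ and all $x\in\Gamma(u)\cap B_{r_0}^+$ with $|x'|\le s$, where $\sup\emptyset=0$. Then $\omega_0$ is non-decreasing, $\omega_0\le1$, and $\omega_0(s)\le\epsilon$ when $2s<\delta(\epsilon)$. The modulus of continuity $\omega(s)=\int_1^2\omega_0(st)\,dt\ge\omega_0(s)$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ub}]
For a tangential direction $e$, let $N(e)=\limsup_{x\to0}(\partial_eu)^+/x_n$, which is finite by Lemma \ref{gr}. Let $u_0=\lim u(r_kx)/r_k^2$ be any blow-up limit of $u$. Choose points $x^k$ realizing $N(e)$ with $x^k/r_k\to0$. Lemma \ref{pl}, applied with $w_k(x)=(\partial_eu)^+(r_kx)/r_k$, $R_k=r_k^{-1/2}$ and $y^k=x^k/r_k$, gives $(\partial_eu_0)^+=N(e)x_n$. Hence
$$u_0=(p\cdot x')\,x_n+g(x_n),\qquad p_i=N(e_i)-N(-e_i),$$
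with $g(0)=g'(0)=0$. By ellipticity there is exactly one $b$ for which $P=(p\cdot x')x_n+bx_n^2$ solves $F(D^2P)=1$. By Proposition \ref{key}, $u_0$ solves the same equation in $\R^n_+$. So both $u_0-P=g(x_n)-bx_n^2$ and its negative are subsolutions. This function of $x_n$ is therefore affine, and hence zero. Since $p$ and $b$ do not depend on the sequence $r_k$, the full limit exists and equals $P$.
\end{proof}

\end{document}
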